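\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\omega}
\newcommand{\dd}{\delta}
\newcommand{\ee}{\epsilon}
\newcommand{\Na}{\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\uR}{\underline R}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\newtheorem{rem}[prop]{Remark}

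\title{\bf\Large On K\"ahler metrics with small energy\\ and bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The motivation}
Chen, Li and Wang \cite{CLW}, continuing \cite{Ch06}, showed that a pre-stable Fano manifold is K\"ahler-Einstein once it carries a metric with $Ric>-1+\dd$ and $|Rm|\leq\Lambda$ whose $E_1$ energy is close enough to the infimum. They regarded this as a step towards a ``small energy lemma'', and the first obstacle they named was the bound on the full curvature tensor. The underlying question makes sense in every K\"ahler class: when does one almost canonical metric force the existence of a canonical one?

The earlier answers need much control of the geometry. Chen-Li \cite{CL} keep the bound on $Rm$ and stay in the first Chern class. In general classes, Tosatti-Weinkove \cite{TW} and Li-Zheng \cite{LZ} proved small energy theorems for the Calabi flow, with constants that depend on a fixed background metric. Deformation and gluing theorems such as \cite{LS}, \cite{AP} rely on Schauder estimates adapted to a given model. The openness theorems of Pan-T\^o-Trusiani \cite{PTT} and Boucksom-Jonsson-Trusiani \cite{BJT} allow singular limits, but they work in a fixed family or resolution, and start from coercivity of the $K$-energy on the limit.

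In this paper we prove a small energy theorem for extremal metrics in an arbitrary K\"ahler class. It needs a bound on the Ricci curvature and a spectral gap. It needs no bound on the curvature tensor, the injectivity radius, the diameter or the volume, and its constants depend only on the dimension. On non-uniruled manifolds of bounded diameter the spectral gap turns out to be automatic.

\subsection{Small energy and extremal metrics}
Let $(M,\oo)$ be a compact connected K\"ahler manifold of dimension $n$, with scalar curvature $R$ of average $\uR$. We fix the scale by requiring
\begin{equation}\label{ric}
-\oo\leq Ric(\oo)\leq \oo ,
\end{equation}
and we put
$$V=\int_M\oo^n,\qquad v=\inf_{x\in M}\int_{B(x,1)}\oo^n .$$
Write $\Na f$ for the $(1,0)$ gradient of a complex-valued function $f$, and let $\cD f=\bar\partial\Na f$ and $\fh=\{\Na f\,|\,\cD f=0\}$. Let $\nu>0$ be the best constant in
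\begin{equation}\label{gap}
\int_M|\cD f|^2\oo^n\geq \nu\,\inf_{W\in\fh}\int_M|\Na f-W|^2\oo^n,\qquad \forall f\in C^\infty(M,\mathbb R).
\end{equation}
This is the eigenvalue of Phong-Sturm \cite{PS}, restricted to gradient fields. If $\la_1$ is the first positive eigenvalue of the Laplacian, we call
$$\ga=\min\{1,\la_1,\nu\}$$
the \emph{gap} of $\oo$. We abbreviate ``constant scalar curvature K\"ahler'' to cscK.

\begin{theo}\label{main1}
There is a constant $\ee(n)>0$ with the following property. Suppose that $\oo$ satisfies (\ref{ric}) and that the Futaki invariant of $[\oo]$ vanishes. Then $[\oo]$ contains a cscK metric if any one of the following holds:
\begin{enumerate}
\item[(a)] $\int_M|\Na h|^2\oo^n\leq \ee(n)\,\ga^{2n+13}\,v$, where $\Delta h=R-\uR$;
\item[(b)] $\int_M(R-\uR)^2\oo^n\leq \ee(n)\,\ga^{2n+14}\,v$;
\item[(c)] $E_0(\oo)\leq\inf_{[\oo]}E_0+\ee(n)\,\ga^{4n+28}(v/V)^2$, where $E_0$ is the $K$-energy.
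\end{enumerate}
\end{theo}

For a general class, let $\theta$ be the $L^2$ projection of $R$ onto $\ker\cD\subset C^\infty(M,\mathbb C)$. It equals $\uR$ exactly when the Futaki invariant vanishes. It is real-valued if $\oo$ is extremal, and more generally if $\oo$ is invariant under a maximal compact group of automorphisms (cf. \cite{FM}). Theorem \ref{main1} will be deduced from the following.

\begin{theo}\label{main2}
There are constants $\ee(n),C(n)>0$ with the following property. Suppose that $\oo$ satisfies (\ref{ric}), that $\theta$ is real-valued, and that
\begin{equation}\label{small}
\sigma^2:=\frac1v\int_M|\Na h|^2\oo^n\leq\ee(n)\,\ga^{2n+13},\qquad\text{where }\ \Delta h=R-\theta .
\end{equation}
Then there is an extremal metric $\oo_\phi=\oo+\pbp\phi$, which is cscK if $\theta$ is constant, such that
\begin{gather}
|\phi|_{C^0}+\Big|\log\frac{\oo_\phi^n}{\oo^n}\Big|_{C^0}\leq C(n)\Big(\frac{\sigma^2}{\ga^3}\Big)^{\frac1{n+5}},\label{close1}\\
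\frac1v\int_M\min\big\{|\oo_\phi-\oo|,\,|\oo_\phi-\oo|^2\big\}\,\oo^n\leq C(n)\frac{\sigma^2}{\ga^2}.\label{close2}
\end{gather}
\end{theo}

\begin{rem}
An extremal metric satisfies these hypotheses after rescaling, with $\sigma=0$. So, up to scale, a class is extremal if and only if it contains one metric satisfying them. Since the energy is measured against $v$, the metric may be arbitrarily collapsed.
\end{rem}

\begin{rem}
If $[\oo]=2\pi c_1(M)$ and $E_1$ is bounded below, then $h$ is the Ricci potential. Pali's formula \cite{Pa} and the formula for $\inf E_1$ in \cite{CLW} give
$$\frac1{nV}\int_M|\Na h|^2\oo^n\leq E_1(\oo)-\inf E_1 .$$
Thus (a) extends the hypothesis of small $E_1$ energy to all classes. In \cite{CLW}, pre-stability and the bound on $Rm$ are used together to produce an eigenvalue gap. In that setting the convergence of the K\"ahler-Ricci flow follows from the existence of the K\"ahler-Einstein metric (cf. \cite{TZ}).
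\end{rem}

\begin{rem}
It is also proposed in \cite{CLW} to replace the condition on the Ricci curvature by one on the scalar curvature. We do not achieve this, and we use both inequalities in (\ref{ric}). We do not expect the powers of $\ga$ to be optimal.
\end{rem}

\subsection{Removing the spectral condition}
Let $\Delta h=R-\uR$ and define
$$\cE(\oo)=\min\Big\{\frac1V\int_M|\Na h|^2\oo^n,\ \ \frac1V\int_M(R-\uR)^2\oo^n,\ \ E_0(\oo)-\inf_{[\oo]}E_0\Big\}.$$
The next theorem has no hypothesis on eigenvalues, on stability or on collapsing.

\begin{theo}\label{main3}
For any $D>0$ there is a constant $\ee=\ee(n,D)>0$ with the following property. Suppose that $K_M$ is pseudoeffective, or more generally that $\ee[\oo]-2\pi c_1(M)$ is pseudoeffective. If
$$-\oo\leq Ric(\oo)\leq\oo,\qquad \diam(M,\oo)\leq D,\qquad \cE(\oo)\leq\ee,$$
then $[\oo]$ contains a cscK metric.
\end{theo}

By \cite{BDPP} and \cite{Ou}, $K_M$ is pseudoeffective if and only if $M$ is not uniruled. On such a manifold, consider a class with no cscK metric whose $K$-energy is bounded below. The theorem says that no minimizing sequence can have both bounded Ricci curvature and bounded diameter. Rescaling to diameter one gives another consequence.

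\begin{cor}
There is $\ee(n)>0$ such that every K\"ahler metric on a compact $n$-dimensional manifold with $\sup|Ric|\cdot\diam^2\leq\ee(n)$ is cohomologous to a cscK metric.
\end{cor}

Pre-stability forbids new symmetries in smooth limits. Without a curvature bound the limits are singular, and it is enough to forbid continuous symmetries of the limit metric space.

\begin{theo}\label{main4}
Let $(M_i,\oo_i)$ be compact K\"ahler manifolds of dimension $n$ satisfying (\ref{ric}), with diameters bounded above, volumes bounded away from zero, and $\cE(\oo_i)\to0$. Suppose that they converge in the Gromov-Hausdorff sense to a space with finite isometry group. Then $[\oo_i]$ contains a cscK metric for all large $i$.
\end{theo}

\begin{rem}
The Mukai-Umemura threefold is K\"ahler-Einstein \cite{Do}, and it has arbitrarily small deformations with no holomorphic vector fields and no K\"ahler-Einstein metric \cite{Ti}. These carry metrics that converge smoothly to the K\"ahler-Einstein one. Hence one cannot drop $\nu$ from Theorem \ref{main1}, pseudoeffectivity from Theorem \ref{main3}, or the condition on isometries from Theorem \ref{main4}.
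\end{rem}

\subsection{Main ideas of the proof of Theorem \ref{main2}}
Under (\ref{ric}) alone we have no uniform Schauder theory, so the inverse function theorem gives no uniform result. We also avoid the Calabi flow, which can become singular in finite time \cite{OA}. We follow Chen's continuity path \cite{Ch18} starting from $\oo$, and obtain uniform pointwise control of only two quantities, $\phi$ and $F=\log(\oo_\phi^n/\oo^n)$. As in \cite{CLW}, two estimates feed each other.

\medskip
{\bf STEP 1:} If $\phi$ and $F$ are small in $C^0$, then the $K$-energy behaves like its second order Taylor polynomial at $\oo$, even though $\oo_\phi$ may be pointwise far from $\oo$. The reason is that the midpoint $\frac12(\oo+\oo_\phi)$ has the same total volume as $\oo$. This one identity bounds every nonlinear term in $\pbp\phi$, in $L^1$, by $\int F^2$. The gap then shows that $\phi$ and $F$ are very small in $L^2$ along the path.

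\medskip
{\bf STEP 2:} For solutions on the path, smallness in $L^2$ implies smallness in $C^0$. We compare $F$ with the solution of an auxiliary Monge-Amp\`ere equation, an idea which comes from Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. Our auxiliary equation has bounded density, so a Sobolev inequality for $\oo$ suffices and no $\alpha$-invariant is needed.

\medskip
Together these steps keep the whole path in a small $C^0$ neighborhood. The estimates of Chen-Cheng then let the path reach its end. Their constants depend on $(M,\oo)$, but they do not enter the choice of $\ee(n)$.

\subsection{The organization}
Section 2 fixes the notation and collects the known results that we use. Section 3 carries out STEP 1 and compares the three energies. Section 4 contains the $C^0$ estimates of STEP 2. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorems \ref{main3} and \ref{main4} in Section 6.

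\section{Setup and known results}

\subsection{Setup of notations}
We always assume (\ref{ric}). We write $\oo=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and
$$\Delta f=g^{i\bar j}f_{i\bar j},\qquad \Na f=g^{i\bar j}f_{\bar j}\,\partial_i,\qquad Ric[W]=R_{i\bar j}W^i\overline{W^j}.$$
A subscript $\phi$ refers to the metric $\oo_\phi$, and $F=\log(\oo_\phi^n/\oo^n)$. Integrals with no volume form displayed, and the norms $\|\cdot\|_p$, are taken with respect to
$$dm=\oo^n/v .$$
Thus every unit ball has measure at least $1$. We write $\|\cdot\|=\|\cdot\|_2$. Unless stated otherwise, the positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $n$.

For any smooth complex-valued $f$, the Bochner formula gives
\begin{equation}\label{boch}
\|\cD f\|^2=\|\Delta f\|^2-\int Ric[\Na f],\qquad \|\Hess f\|\leq C(\|\Delta f\|+\|\Na f\|).
\end{equation}
Integrating by parts and using the contracted Bianchi identity, we also have
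\begin{equation}\label{bianchi}
\int Ric[\Na f]=\int R|\Na f|^2+\int\bar f\,\big(R\Delta f-R^{i\bar j}f_{i\bar j}\big).
\end{equation}

\subsection{The heat semigroup}
Let $P_t=e^{t\Delta}$. For real $f$ and $0<t\leq1$, the lower bound on the Ricci curvature implies
\begin{gather}
P_t(f^2)\leq Ct^{-n}\|f\|^2,\qquad |P_tf|_{C^0}\leq Ct^{-n/2}\|f\|,\label{heat1}\\
|\Na P_tf|^2\leq CP_t(|\Na f|^2),\qquad |\Na P_tf|_{C^0}\leq Ct^{-1/2}|f|_{C^0},\label{heat2}\\
|f-P_1f|_{C^0}\leq C|\Na f|_{C^0}.\label{heat3}
\end{gather}
Here (\ref{heat1}) is the heat kernel bound of Li-Yau \cite{LY}, combined with $m(B(x,\sqrt t))\geq ct^n$ from volume comparison. The estimates (\ref{heat2}) are the Bakry-\'Emery gradient bounds (cf. \cite{BGL}). Finally, (\ref{heat3}) holds because $\Delta\sqrt{1+d(x,\cdot)^2}\leq C$ as distributions. By Varopoulos' theorem (cf. \cite[Chapter 6]{BGL}), (\ref{heat1}) yields the Sobolev inequality
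\begin{equation}\label{sob}
\|f\|_{2q}^2\leq C(\|\Na f\|^2+\|f\|^2),\qquad q=\frac{n+1}n .
\end{equation}

\subsection{Energy functionals}\label{secfun}
Until the end of Section 4, $\theta$ denotes any real function with $\cD\theta=0$ and $\int(R-\theta)=0$; for instance $\theta=\uR$ is allowed. We put
$$X=\Na\theta,\qquad S=R-\theta=\Delta h,\qquad \int h=0,\qquad \sigma=\|\Na h\|.$$
The Killing field $J\,{\rm grad}\,\theta$ generates a compact torus $T$, which is trivial if $\theta$ is constant. Let $\cP$ be the space of smooth $T$-invariant K\"ahler potentials.

If $\cD f=0$ and $W=\Na f$, then $f_\phi=f+W(\phi)$ satisfies $\Na_\phi f_\phi=W$. For $\phi\in\cP$ the function $\theta_\phi$ is real. Its extrema are attained at zeros of $X$, so
\begin{equation}\label{range}
|\theta_\phi|_{C^0}\leq|\theta|_{C^0}.
\end{equation}
By the invariance of the Futaki character \cite{Ca} and of the Futaki-Mabuchi form \cite{FM},
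\begin{equation}\label{fut}
\int_M(R_\phi-\theta_\phi)f_\phi\,\oo_\phi^n=\int_M(R-\theta)f\,\oo^n,\qquad\forall f\in\ker\cD .
\end{equation}

The modified $K$-energy $\cK$ and the functional $\cJ$ are defined on $\cP$ by $\cK(0)=\cJ(0)=0$ and
$$\frac{d\cK}{dt}=-\int\dot\phi\,(R_\phi-\theta_\phi)e^F,\qquad \frac{d\cJ}{dt}=\int\dot\phi\,(\tr_\phi\oo-n)e^F .$$
If $\theta=\uR$, then $\cK(\phi)=\frac Vv(E_0(\oo_\phi)-E_0(\oo))$. Write $Ric=Ric(\oo)$. Since $R_\phi=\tr_\phi Ric-\Delta_\phi F$, integration along the segment $t\phi$ gives the decomposition formula (cf. \cite{Ch00})
\begin{equation}\label{decomp}
\cK(\phi)=\int Fe^F+\int_0^1\!\!\int\phi\,(\theta_{t\phi}-\tr_{t\phi}Ric)\frac{\oo_{t\phi}^n}{\oo^n}\,dm\,dt .
\end{equation}
In the same way, since $\oo_{t\phi}\geq(1-t)\oo$,
\begin{equation}\label{Jlow}
\cJ(\phi)=\frac nv\int_0^1t\int_M\sqrt{-1}\partial\phi\wedge\bar\partial\phi\wedge\oo_{t\phi}^{n-1}\,dt\geq\frac{\|\Na\phi\|^2}{n(n+1)} .
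\end{equation}

\subsection{The continuity path}
In this subsection only, the constants may depend on $(M,\oo)$ and $\theta$. For $\tau\geq0$, the normalized critical points of $\cK+\tau\cJ$ in $\cP$ are the solutions of
\begin{equation}\label{path}
R_\phi-\theta_\phi=\tau(\tr_\phi\oo-n),\qquad \int\phi=0 .
\end{equation}
This is the path of Chen \cite{Ch18}, in the form used by He \cite{He} for extremal metrics. Since $\tr_\phi\oo-n=-\Delta_\phi\phi$, the equation can be written as
\begin{equation}\label{path2}
\Delta_\phi(F-\tau\phi)=\tr_\phi Ric-\theta_\phi .
\end{equation}
For constant $\theta$, the next two lemmas are due to Chen \cite{Ch18}, Hashimoto \cite{Ha} and Zeng \cite{Ze}. We include proofs of the versions that we need. Fix $\alpha\in(0,1)$; all function spaces consist of $T$-invariant functions.

\begin{lem}\label{lemopen}
Let $\phi_0$ solve (\ref{path}) with $\tau_0>0$. Then the solutions $(\phi,\tau)$ near $(\phi_0,\tau_0)$ in $C^{4,\alpha}\times\mathbb R$ form a smooth curve, parametrized by $\tau$ in an open interval about $\tau_0$.
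\end{lem}
\begin{proof}
The map $\phi\mapsto -e^F(R_\phi-\theta_\phi-\tau(\tr_\phi\oo-n))$ takes values in the functions of mean zero. Its linearization $L$ at a solution is elliptic of order four. It is the Hessian of $\cK+\tau\cJ$, so it is symmetric, and the standard second variation formulas give
$$\int fLf=\int\big(|\cD_\phi f|_\phi^2+\tau|\Na_\phi f|_\oo^2\big)e^F .$$
Hence $L$ is invertible on functions of mean zero, and the implicit function theorem applies. The solutions are smooth by elliptic regularity.
\end{proof}

\begin{lem}\label{lemstart}
For all large $\tau$ there is a solution $\phi_\tau$ of (\ref{path}), depending smoothly on $\tau$, with $|\phi_\tau|_{C^{2,\alpha}}\leq C/\tau$.
\end{lem}
\begin{proof}
For $\phi$ near $0$ in $C^{2,\alpha}$, the function $\tr_\phi Ric-\theta_\phi$ has integral zero against $\oo_\phi^n$. Let $H(\phi)\in C^{2,\alpha}$ be the solution of $\Delta_\phi H=\tr_\phi Ric-\theta_\phi$ with $\int H=0$. It depends smoothly on $\phi$. The map $N(\phi)=F-\Delta\phi\in C^\alpha$ is smooth and vanishes to second order at $0$. By (\ref{path2}) it suffices to solve $F-\tau\phi=H(\phi)$, that is,
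$$\phi=(\tau-\Delta)^{-1}\big(N(\phi)-H(\phi)\big).$$
For $\tau\geq1$ the operators $(\tau-\Delta)^{-1}:C^\alpha\to C^{2,\alpha}$ are uniformly bounded. Since $\tau(\tau-\Delta)^{-1}=1+(\tau-\Delta)^{-1}\Delta$, their norms on $C^{2,\alpha}$ are at most $C/\tau$. So for large $\tau$ the right hand side is a contraction of a small fixed ball in $C^{2,\alpha}$. The fixed point has norm at most $C/\tau$ and is continuous in $\tau$. By elliptic regularity it is smooth and is continuous in $\tau$ in every $C^k$ norm. We subtract its mean and apply Lemma \ref{lemopen}.
\end{proof}

We will use the following a priori estimate.

\begin{theo}[{Chen-Cheng \cite[Section 3]{CC}}]\label{thmCC}
Let $\phi$ be a smooth K\"ahler potential with $\int\phi=0$ such that $\Delta_\phi F=-f+\tr_\phi\chi$, where $f$ is a smooth function and $\chi$ is a smooth closed real $(1,1)$-form. Then for every $p<\infty$ the $W^{4,p}$ norm of $\phi$ is bounded in terms of $(M,\oo)$, $p$, $|f|_{C^0}$, $|\chi|_{C^0}$ and an upper bound for $\int Fe^F$.
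\end{theo}

Take $f=\theta_\phi-n\tau$ and $\chi=Ric-\tau\oo$, and recall (\ref{range}). It follows that the solutions of (\ref{path}) with $|F|\leq1$ and $\tau$ in a bounded interval are bounded in $C^{3,\alpha}$. (For $n=1$ this is immediate from linear theory.) Their metrics are then uniformly equivalent to $\oo$, and by the Schauder estimates they are bounded in every $C^k$ norm.

\section{The $K$-energy near a metric of bounded Ricci curvature}

\subsection{Estimates of $\theta$ and $h$}
\begin{lem}\label{lemh}
If $\sigma\leq1$, then
$$|\theta|_{C^0}+|\Na\theta|_{C^0}+|S|_{C^0}\leq C,\qquad |\Na h|_{C^0}\leq C\sigma^{\frac1{n+1}}.$$
If $\theta$ is constant, the first estimate holds for any $\sigma$.
\end{lem}
\begin{proof}
The last statement is clear, since $|R|\leq n$. Let $\sigma\leq 1$. We have $P_t\theta=P_tR-P_{t/2}\Delta P_{t/2}h$, and $\|\Delta P_{t/2}h\|\leq Ct^{-1/2}\sigma$ by the spectral theorem. So (\ref{heat1}) and (\ref{heat2}) give
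$$|P_t\theta|_{C^0}+|\Na P_t\theta|_{C^0}\leq C(n,t).$$
Since $X$ is holomorphic, $(\Delta\theta)_{\bar j}=-R_{i\bar j}X^i$, and hence $|\Na\Delta\theta|\leq|\Na\theta|$. From $\theta=P_t\theta-\int_0^tP_s\Delta\theta\,ds$ and (\ref{heat2}) we get
$$|\Na\theta|_{C^0}\leq C(n,t)+Ct|\Na\theta|_{C^0}.$$
A small $t=t(n)$ bounds $\Na\theta$. Then (\ref{heat3}) bounds $\theta$, and hence $S$.

Similarly, $h=P_th-\int_0^tP_sS\,ds$ gives $|\Na h|_{C^0}\leq C(t^{-n/2}\sigma+t^{1/2})$ for all $t\in(0,1]$. If $\sigma>0$ we take $t=\sigma^{2/(n+1)}$, and if $\sigma=0$ there is nothing to prove.
\end{proof}

\subsection{The nonlinear part of the Monge-Amp\`ere operator}
Let $a_1,\dots,a_n>-1$ be the eigenvalues of $\pbp\phi$ with respect to $\oo$, and define
$$G=\frac{\oo_{\phi/2}^n}{\oo^n}-e^{F/2}=\prod_i\Big(1+\frac{a_i}2\Big)-\prod_i(1+a_i)^{1/2}\geq0 .$$
The following lemma takes the place of a $C^2$ estimate.

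\begin{lem}\label{lemG}
Suppose that $|F|\leq1$. Then $\int G\leq C\|F\|^2$. Moreover, at every point,
$$\min\{|a_i|,a_i^2\}\leq CG\quad\text{for all }i,\qquad \prod_{i\in I}|a_i|\leq CG\quad\text{whenever }|I|\geq2 .$$
In particular, $e^F-1=\Delta\phi+O(G)$.
\end{lem}
\begin{proof}
The forms $\oo$, $\oo_{\phi/2}$ and $\oo_\phi$ have the same total volume. Therefore
$$\int G=\int(1-e^{F/2})=\frac12\int(1-e^{F/2})^2\leq C\|F\|^2 .$$
Put $x_i=\log(1+a_i)$, so that $\prod_i(1+\frac{a_i}2)=e^{F/2}\prod_i\cosh\frac{x_i}2$. If $\max|x_i|\leq1$, then $|a_i|\leq2|x_i|$ and $G\geq c\max x_i^2$, which gives the pointwise bounds. If $\max|x_i|>1$, then $\prod_i\cosh\frac{x_i}2\geq\cosh\frac12>1$. Hence
$$G\geq c\prod_i\Big(1+\frac{a_i}2\Big)\geq c\,4^{-n}\prod_i(1+|a_i|),$$
and the pointwise bounds follow again. The last assertion comes from expanding $e^F=\prod_i(1+a_i)$.
\end{proof}

\subsection{Expansion and lower bound of the $K$-energy}
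For $\phi\in\cP$ we put
$$Y^2=\|F\|^2+\|\Na\phi\|^2 .$$

\begin{lem}\label{lemexp}
Suppose that $\sigma\leq1$ or that $\theta$ is constant. If $\phi\in\cP$ and $|\phi|,|F|\leq\eta\leq1$, then
$$\cK(\phi)=-\int S\phi+\frac12\Big(\|F\|^2-\int Ric[\Na\phi]+\int S|\Na\phi|^2\Big)+O(\eta Y^2).$$
\end{lem}
\begin{proof}
The first term of (\ref{decomp}) is
$$\int(Fe^F-e^F+1)=\frac12\|F\|^2+O(\eta\|F\|^2).$$
For the second term, choose a unitary frame which diagonalizes $\pbp\phi$. By Lemma \ref{lemh} and (\ref{range}), $|X(\phi)|\leq C\min\{1,|\Na\phi|\}$. Lemma \ref{lemG} gives
\begin{align*}
(\theta_{t\phi}-\tr_{t\phi}Ric)\frac{\oo_{t\phi}^n}{\oo^n}
&=(\theta+tX(\phi))\prod_j(1+ta_j)-\sum_iR_{i\bar i}\prod_{j\neq i}(1+ta_j)\\
&=-S+t\big(X(\phi)+R^{i\bar j}\phi_{i\bar j}-S\Delta\phi\big)+t^2X(\phi)\Delta\phi+O(G).
\end{align*}
Since $|\Delta\phi|\leq C(|F|+G)$, we have $|X(\phi)\Delta\phi|\leq C(|\Na\phi||F|+G)$. So the last two terms are $O(Y^2)$ in $L^1$, and they contribute $O(\eta Y^2)$ to $\cK(\phi)$. Finally, $\int\phi X(\phi)=-\int\theta(|\Na\phi|^2+\phi\Delta\phi)$, and together with (\ref{bianchi}) this gives
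$$\int\phi\,\big(X(\phi)+R^{i\bar j}\phi_{i\bar j}-S\Delta\phi\big)=-\int Ric[\Na\phi]+\int S|\Na\phi|^2 .$$
Integrating in $t$ proves the lemma.
\end{proof}

If $F$ were equal to $\Delta\phi$, the first two terms in the bracket would give $\|\cD\phi\|^2$. We have no $L^2$ bound for $\Delta\phi$, so we first remove from $\phi$ a part which is small in $W^{1,2}$.

\begin{lem}\label{lemsplit}
If $|\phi|,|F|\leq\eta\leq1$, then there is a smooth real function $w$ with
$$\|\Na w-\Na\phi\|+\|\Delta w-F\|\leq C\sqrt\eta\,\|F\| .$$
\end{lem}
\begin{proof}
Define $w$ by $(1-\Delta)w=\phi-(e^F-1)$, and let $z=\phi-w$. The maximum principle gives $|w|\leq3\eta$, so $|z|\leq4\eta$. By Lemma \ref{lemG},
$$(1-\Delta)z=e^F-1-\Delta\phi=O(G).$$
Multiplying by $z$ and integrating, we get
$$\|z\|^2+\|\Na z\|^2\leq C\eta\int G\leq C\eta\|F\|^2.$$
It remains to note that $\Delta w-F=(e^F-1-F)-z$.
\end{proof}

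\begin{prop}\label{propK}
There are constants $c_0,c_1,c_2\in(0,\frac14]$, depending only on $n$, with the following property. Suppose that $\sigma\leq c_1\ga^{n+1}$. Let $\phi\in\cP$ satisfy $|\phi|,|F|\leq c_0\ga^2$ and
\begin{equation}\label{bal}
\int W(\phi)\,e^F=0,\qquad\forall W\in\fh .
\end{equation}
Then
$$\cK(\phi)\geq c_2\ga Y^2-\sigma\|\Na\phi\| .$$
\end{prop}
\begin{proof}
Let $\eta=c_0\ga^2$, and let $w$ be given by Lemma \ref{lemsplit}. By (\ref{boch}) we have $\|\Na w\|+\|\Hess w\|\leq CY$ and
$$\|F\|^2-\int Ric[\Na\phi]=\|\cD w\|^2+O(\sqrt\eta\,Y^2).$$
Since $S=\Delta h$ is bounded, an integration by parts and Lemma \ref{lemh} give
$$\int S|\Na\phi|^2=\int\Delta h\,|\Na w|^2+O(\sqrt\eta\,Y^2)=O\big((\sigma^{\frac1{n+1}}+\sqrt\eta)Y^2\big).$$
Also $|\int S\phi|\leq\sigma\|\Na\phi\|$. So Lemma \ref{lemexp} yields
\begin{equation}\label{Klow}
\cK(\phi)\geq\frac12\|\cD w\|^2-C(\sigma^{\frac1{n+1}}+\sqrt\eta)Y^2-\sigma\|\Na\phi\| .
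\end{equation}

Next we bound $\|\cD w\|$ from below. For $W\in\fh$, the $L^2$ product of $W$ and $\Na\phi$ is $\int W(\phi)$, and by (\ref{bal})
$$\Big|\int W(\phi)\Big|=\Big|\int W(\phi)(1-e^F)\Big|\leq2\eta\|W\|\|\Na\phi\|\leq\frac12\|W\|\|\Na\phi\| .$$
Thus the $L^2$ distance from $\Na\phi$ to $\fh$ is at least $\frac12\|\Na\phi\|$. Applying (\ref{gap}) and (\ref{boch}) to $w$, we obtain
\begin{align*}
\|\Na\phi\|&\leq2\ga^{-1/2}\|\cD w\|+C\sqrt\eta\,Y,\\
\|F\|&\leq\|\cD w\|+\|\Na\phi\|+C\sqrt\eta\,Y .
\end{align*}
For small $c_0$ these imply $\|\cD w\|^2\geq c\ga Y^2$, with $c$ independent of $c_0$ and $c_1$. Since
$$\sigma^{\frac1{n+1}}+\sqrt\eta\leq\big(c_1^{\frac1{n+1}}+c_0^{\frac12}\big)\ga,$$
the error term in (\ref{Klow}) is absorbed when $c_0$ and $c_1$ are small.
\end{proof}

\subsection{The relations between the energies}
\begin{lem}\label{lemcomp}
Let $\theta=\uR$ and $\la=\min\{1,\la_1\}$. Then
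$$\sigma^2\leq\frac{\|R-\uR\|^2}{\la},\qquad \sigma^4\leq\frac C{\la^2}\Big(\frac Vv\Big)^2\big(E_0(\oo)-\inf_{[\oo]}E_0\big).$$
\end{lem}
\begin{proof}
The first inequality follows from the spectral theorem. For the second, we construct a potential which lowers the $K$-energy. Let $p=(1-\Delta)^{-1}S$, so that $|p|\leq2n$. For $0<t\leq\frac1{4n}$, the theorem of Aubin and Yau \cite{Au}, \cite{Ya} gives a K\"ahler potential $\phi$ with
$$F=\phi-tp .$$
By the maximum principle $|\phi|\leq2nt$, and so $|F|\leq1$. Integration by parts gives
$$\frac1n\|\Na\phi\|^2\leq\int\phi(1-e^F)=\int(F+tp)(1-e^F)\leq-\frac12\|F\|^2+2t\|p\|\|F\| .$$
Hence $Y\leq Ct\|p\|$. By Lemma \ref{lemG}, $\|F-\Delta\phi\|_1\leq C\|F\|^2$, and therefore
$$\int S\phi=\int p(\phi-\Delta\phi)=t\|p\|^2+\int p(F-\Delta\phi)=t\|p\|^2+O(Y^2).$$
Now Lemma \ref{lemexp} gives $\cK(\phi)\leq(-t+Ct^2)\|p\|^2$. Taking $t=t(n)$ small, we get
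$$\|p\|^2\leq C\,\frac Vv\,\big(E_0(\oo)-\inf E_0\big).$$
Since $\Delta h=(1-\Delta)p$, we have $\|h\|\leq2\la^{-1}\|p\|$. The lemma follows from
$$\sigma^2=-\int hS\leq C\|h\|_1\leq C(V/v)^{1/2}\|h\|.\qedhere$$
\end{proof}

\section{Some technical lemmas}
The total measure $m(M)$ may be arbitrarily large, and the estimates of this section do not depend on it.

\subsection{Estimate of the $C^0$ norm of a potential}
The following is a version of Yau's $C^0$ estimate \cite{Ya}, proved by De Giorgi's method.

\begin{lem}\label{lemC0}
For any $B\geq1$ there are constants $c,C>0$, depending only on $n$ and $B$, such that every smooth K\"ahler potential $\psi$ with $\oo_\psi^n\leq B\oo^n$ and $\|\psi\|\leq\dd\leq c$ satisfies
$$|\psi|_{C^0}\leq C\dd^{\frac2{n+3}} .$$
\end{lem}
\begin{proof}
We may assume $\dd>0$. For $k>0$ put
$$\psi_k={\rm sign}(\psi)(|\psi|-k)_+,\qquad \Phi(k)=\|\psi_k\|_1,\qquad \mu(k)=m\{|\psi|>k\}.$$
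Integrating by parts and keeping only the term $j=n-1$, we have
$$\int_M\psi_k(\oo^n-\oo_\psi^n)=\sum_{j=0}^{n-1}\int_M\sqrt{-1}\partial\psi_k\wedge\bar\partial\psi_k\wedge\oo^j\wedge\oo_\psi^{n-1-j}\geq\frac1n\int_M|\Na\psi_k|^2\oo^n .$$
Thus $\|\Na\psi_k\|^2\leq C\Phi(k)$. Let $k_0=\dd^{2/(n+3)}$. For $k\geq k_0$ we have $\mu(k)\leq\dd^2k_0^{-2}=k_0^{n+1}$. By H\"older's inequality and (\ref{sob}),
$$\|\psi_k\|^2\leq\mu^{\frac1{n+1}}\|\psi_k\|_{2q}^2\leq C\mu^{\frac1{n+1}}\big(\Phi+\|\psi_k\|^2\big).$$
If $\dd$ is small, the last term can be absorbed. Since $\Phi^2\leq\mu\|\psi_k\|^2$, we obtain
$$\Phi(k)\leq C\mu(k)^{\frac{n+2}{n+1}},\qquad\forall k\geq k_0 .$$
Now $\Phi'=-\mu$ almost everywhere. So $(\Phi^{1/(n+2)})'\leq-1/C$ for almost all $k\geq k_0$ with $\Phi(k)>0$. Therefore
$$|\psi|_{C^0}\leq k_0+C\Phi(k_0)^{\frac1{n+2}}\leq k_0+C\mu(k_0)^{\frac1{n+1}}\leq Ck_0 .\qedhere$$
\end{proof}

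\subsection{A mean value inequality for $\oo_\phi$}
In the next lemma nothing is assumed about the curvature or the Sobolev constant of $\oo_\phi$.

\begin{lem}\label{lemmean}
For any $A>0$ there are constants $c,C>0$, depending only on $n$ and $A$, with the following property. Let $\phi$ be a smooth K\"ahler potential with $|F|\leq1$, and let $Q$ be a smooth function with $\Delta_\phi Q\geq-A$. If $\|\phi\|,\|Q\|\leq\dd\leq c$, then
$$\sup_MQ\leq C\dd^{\frac2{n+5}} .$$
\end{lem}
\begin{proof}
We may assume $\dd>0$. Let $k=\dd^{2/(n+5)}$, and fix $b=b(n,A)$ with $ne^{(b-2)/n}>n+A$. Choose a smooth function $0\leq\chi\leq1$ which equals $1$ on $\{Q\geq2k\}$ and vanishes on $\{Q\leq k\}$. By \cite{Au}, \cite{Ya} there is a smooth K\"ahler potential $\psi$ with
$$\oo_\psi^n=e^{\psi+b\chi}\oo^n .$$
The maximum principle gives $-b\leq\psi\leq0$. Comparing total volumes, we find
$$\|\psi\|^2\leq C\int(1-e^\psi)=C\int e^\psi(e^{b\chi}-1)\leq C\,m\{Q>k\}\leq C\dd^2k^{-2}=Ck^{n+3}.$$
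Applying Lemma \ref{lemC0} to $\psi$ and to $\phi$, we get $|\psi|_{C^0}+|\phi|_{C^0}\leq Ck\leq1$ for small $\dd$.

On the set $\{Q\geq2k\}$, the arithmetic-geometric mean inequality gives
$$\Delta_\phi(Q+\psi-\phi)\geq-A+\tr_\phi\oo_\psi-n\geq-A+ne^{(\psi+b-F)/n}-n>0 .$$
So $Q+\psi-\phi$ attains its maximum at a point where $Q<2k$. Hence
$$\sup_MQ\leq2k+2|\psi-\phi|_{C^0}\leq Ck.\qedhere$$
\end{proof}

\subsection{Estimate of the volume ratio along the path}
\begin{prop}\label{propC0}
There are constants $c,C>0$, depending only on $n$, with the following property. Suppose that $\sigma\leq1$ and that $\phi\in\cP$ solves (\ref{path}) for some $\tau\geq0$. If $|F|\leq1$ and
$$\|F\|+(1+\tau)\|\phi\|\leq\dd\leq c,$$
then $|\phi|_{C^0}+|F|_{C^0}\leq C\dd^{2/(n+5)}$.
\end{prop}
\begin{proof}
The bound for $\phi$ follows from Lemma \ref{lemC0}. Let $H=F-\tau\phi$. By (\ref{path2}), (\ref{ric}), (\ref{range}) and Lemma \ref{lemh},
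$$\Delta_\phi(\pm H-\phi)=\tr_\phi(\oo\pm Ric)\mp\theta_\phi-n\geq-C .$$
Applying Lemma \ref{lemmean} to $Q=\pm H-\phi$, we get $|H|_{C^0}\leq C\dd^{2/(n+5)}$. At a maximum point of $\phi$ we have $F\leq0$, and so $\tau\phi\leq|H|_{C^0}$ everywhere. A minimum point gives $\tau\phi\geq-|H|_{C^0}$ in the same way. Thus $|F|_{C^0}\leq2|H|_{C^0}$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $\theta$ is the projection of $R$ onto $\ker\cD$, so the right hand side of (\ref{fut}) vanishes. Let $\eta=c_0\ga^2$, with $c_0$ as in Proposition \ref{propK}. If $\ee(n)$ is small, then (\ref{small}) implies $\sigma\leq c_1\ga^{n+1}\leq1$.

\medskip
\textbf{STEP 1.} (The a priori estimate.)

\begin{claim}\label{claim}
Suppose that $\ee(n)$ is small enough. Let $\phi\in\cP$ solve (\ref{path}) for some $\tau>0$, and assume that
$$|\phi|,|F|\leq\eta,\qquad \cK(\phi)+\tau\cJ(\phi)\leq0 .$$
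Then
\begin{equation}\label{apriori}
\|F\|\leq\frac{C\sigma}\ga,\qquad |\phi|_{C^0}+|F|_{C^0}\leq C\Big(\frac{\sigma^2}{\ga^3}\Big)^{\frac1{n+5}}\leq\frac\eta2 .
\end{equation}
\end{claim}
\begin{proof}
Let $W=\Na f\in\fh$. By (\ref{fut}) and (\ref{path}),
$$0=\int_M(R_\phi-\theta_\phi)f_\phi\,\oo_\phi^n=-\tau\int_Mf_\phi\,\Delta_\phi\phi\;\oo_\phi^n=\tau\int_MW(\phi)\,\oo_\phi^n .$$
So (\ref{bal}) holds. Proposition \ref{propK} and (\ref{Jlow}) now give
$$c_2\ga Y^2+\frac{\tau}{n(n+1)}\|\Na\phi\|^2\leq\sigma\|\Na\phi\| .$$
Hence $Y\leq C\sigma/\ga$ and $\tau\|\Na\phi\|\leq C\sigma$. Since $\int\phi=0$, we have $\|\phi\|\leq\ga^{-1/2}\|\Na\phi\|$, and therefore
$$\|F\|+(1+\tau)\|\phi\|\leq\dd:=C\sigma\ga^{-3/2}.$$
By (\ref{small}), $\dd^2\leq C\ee(n)\ga^{2n+10}$. So Proposition \ref{propC0} applies for small $\ee(n)$, and gives
$$|\phi|_{C^0}+|F|_{C^0}\leq C\dd^{\frac2{n+5}}\leq C\ee(n)^{\frac1{n+5}}\ga^2 .$$
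We choose $\ee(n)$ so that the right hand side is at most $c_0\ga^2/2$. This choice depends only on $n$.
\end{proof}

\textbf{STEP 2.} (The path stays in the neighborhood.)
Let $(\tau_*,\infty)$, with $\tau_*\geq0$, be the largest interval to which the family $\phi_\tau$ of Lemma \ref{lemstart} extends as a family of solutions of (\ref{path}) continuous in $C^{4,\alpha}$. By Lemma \ref{lemopen} the extension is unique and smooth in $\tau$. Since $\phi_\tau$ is a critical point of $\cK+\tau\cJ$,
$$\frac d{d\tau}\big(\cK(\phi_\tau)+\tau\cJ(\phi_\tau)\big)=\cJ(\phi_\tau)\geq0 .$$
By Lemma \ref{lemstart}, (\ref{decomp}) and the formula in (\ref{Jlow}), both $\cK(\phi_\tau)$ and $\tau\cJ(\phi_\tau)$ tend to $0$ as $\tau\to\infty$. Thus $\cK(\phi_\tau)+\tau\cJ(\phi_\tau)\leq0$ for all $\tau>\tau_*$.

The quantity $|\phi_\tau|_{C^0}+|F_\tau|_{C^0}$ is continuous in $\tau$ and tends to $0$ as $\tau\to\infty$. By Claim \ref{claim} it takes no value in $(\eta/2,\eta]$. Hence it never exceeds $\eta/2$, and (\ref{apriori}) holds for all $\tau>\tau_*$.

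\medskip
\textbf{STEP 3.} (The end of the path.)
By STEP 2 and the discussion after Theorem \ref{thmCC}, there is a sequence $\tau_j\downarrow\tau_*$ such that $\phi_{\tau_j}$ converges smoothly to a solution $\phi\in\cP$ of (\ref{path}) with $\tau=\tau_*$. Suppose that $\tau_*>0$. Lemma \ref{lemopen} gives a curve of solutions through $\phi$, which contains $\phi_{\tau_j}$ for large $j$. By local uniqueness it agrees with our family wherever both are defined. So the family extends past $\tau_*$, a contradiction.

Therefore $\tau_*=0$ and $R_\phi=\theta_\phi$. This means that $\oo_\phi$ is extremal, and it is cscK if $\theta$ is constant. The estimates (\ref{apriori}) pass to the limit. They give (\ref{close1}), and by Lemma \ref{lemG} they give (\ref{close2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since the Futaki invariant vanishes, $\theta=\uR$, and (a) is the hypothesis (\ref{small}). After decreasing $\ee(n)$, Lemma \ref{lemcomp} shows that each of (b) and (c) also implies the hypothesis of Theorem \ref{main2}.
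\end{proof}

\section{Proof of Theorems \ref{main3} and \ref{main4}}
In this section $\diam(M,\oo)\leq D$, and the constants may depend on $n$ and $D$. We take $\theta=\uR$ in Section \ref{secfun}. Volume comparison gives $V/v\leq C$. By the Harnack inequality of Li-Yau \cite{LY}, the kernel of $P_1$ with respect to $dm$ is at least $c$, and consequently $\la_1\geq c$. So Lemma \ref{lemcomp} gives
\begin{equation}\label{sigmaE}
\sigma^4\leq C\,\cE(\oo)\qquad\text{if }\ \cE(\oo)\leq1 .
\end{equation}
Both theorems will follow once we prove, with a uniform constant $\nu_0>0$, that
\begin{equation}\label{fullgap}
\|\cD f\|^2\geq\nu_0\|\Na f\|^2,\qquad\forall f\in C^\infty(M,\mathbb C).
\end{equation}
Indeed, (\ref{fullgap}) implies that $\fh=0$, so that the Futaki invariant vanishes, and that $\nu\geq\nu_0$. By (\ref{sigmaE}), Theorem \ref{main1}(a) then applies as soon as $\cE(\oo)$ is small in terms of $n$, $D$ and $\nu_0$.

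To prove (\ref{fullgap}), it is enough to consider functions with
\begin{equation}\label{norm}
\int f=0,\qquad \|\Na f\|=1,\qquad \|\cD f\|\leq1 .
\end{equation}
For such $f$, (\ref{boch}), Kato's inequality and (\ref{sob}) give
\begin{equation}\label{high}
\|f\|+\|\Hess f\|+\|df\|_{2q}\leq C .
\end{equation}

\subsection{Case 1: the canonical class is pseudoeffective}
The following lemma is a weighted Bochner inequality, in the spirit of Siu's $\partial\bar\partial$-Bochner technique. We write it in a form that involves no derivative of the weight.

\begin{lem}\label{lemweight}
Let $s>0$, and let $\psi$ be a quasi-plurisubharmonic function with $s\oo-Ric+\pbp\psi\geq0$. Then for every $f\in C^\infty(M,\mathbb C)$,
$$s\int|\Na f|^2e^\psi\leq\int\big(|\cD f|^2+s^2|f|^2\big)e^\psi .$$
\end{lem}
\begin{proof}
Put $\rho=e^\psi$ and $W=\Na f$, and let $a$ be a smooth complex function. If $\psi$ is smooth, then
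\begin{align*}
\rho_{i\bar j}W^i\overline{W^j}+2\re\big(\bar a\,W(\rho)\big)+|a|^2\rho
&=\rho\,\big(\psi_{i\bar j}W^i\overline{W^j}+|W(\psi)+a|^2\big)\\
&\geq\rho\,\big(Ric[W]-s|W|^2\big).
\end{align*}
The resulting inequality is local and linear in $\rho$. In a coordinate ball, $\psi$ is a decreasing limit of smooth functions satisfying the same hypothesis. So the inequality holds in general in the sense of distributions. Integrating over $M$, we get
\begin{equation}\label{w1}
\int\rho\,\Big((W^i\overline{W^j})_{,i\bar j}-2\re\,{\rm div}(\bar aW)+|a|^2-Ric[W]+s|W|^2\Big)\geq0 .
\end{equation}
We have ${\rm div}\,W=\Delta f$, and the tensor $f_{,\bar i\bar j}$ is symmetric. Commuting derivatives gives
$$(W^i\overline{W^j})_{,i\bar j}=2\re W(\Delta\bar f)+|\Delta f|^2+|\cD f|^2+Ric[W].$$
Now take $a=\Delta f+sf$. Since $W(\bar f)=|\Na f|^2$, the bracket in (\ref{w1}) becomes
$$|\cD f|^2+s^2|f|^2-s|\Na f|^2.\qedhere$$
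\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $s=s(n,D)\in(0,1]$ be determined below, and let $\ee\leq s$. By assumption there is a function $\psi$ as in Lemma \ref{lemweight}, which we normalize by $\sup\psi=0$. Taking the trace gives $\Delta\psi\geq-2n$, so
$$\psi\leq P_1\psi+2n\leq-c\|\psi\|_1+2n .$$
Hence $\|\psi\|_1\leq C$, with $C$ independent of $s$. Let $f$ satisfy (\ref{norm}). By (\ref{high}) and H\"older's inequality,
$$\int_{\{\psi<-K\}}|\Na f|^2\leq C\,m\{\psi<-K\}^{\frac1{n+1}}\leq CK^{-\frac1{n+1}}\leq\frac12$$
for some $K=K(n,D)$. Thus $\int|\Na f|^2e^\psi\geq\frac12e^{-K}$, and Lemma \ref{lemweight} gives
$$\|\cD f\|^2\geq\frac s2\,e^{-K}-Cs^2 .$$
We fix $s$ so small that the right hand side is at least $\nu_0:=\frac s4e^{-K}$. This proves (\ref{fullgap}), and the theorem follows for small $\ee$.
\end{proof}

\subsection{Case 2: the limit has finite isometry group}
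Let $Z$ be the limit space in Theorem \ref{main4} and $\cR\subset Z$ its regular set. We use the following facts about noncollapsed limits with bounded Ricci curvature.
\begin{enumerate}
\item The set $\cR$ is an open manifold of full measure with a $C^{1,\alpha}$ metric $g$. The convergence is in $C^{1,\alpha}$ on compact subsets of $\cR$, and the volumes converge (\cite{An}, \cite{ChCo}).
\item The $r$-neighborhood of $Z\setminus\cR$ has volume $O(r^3)$ as $r\to0$, with a constant depending on $Z$ (\cite{ChNa}).
\item Almost every pair of points of $Z$ is joined by a minimizing geodesic contained in $\cR$ (\cite{CoNa}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose that there is no $\nu_0>0$ for which (\ref{fullgap}) holds on $M_i$ for all large $i$. Along a subsequence we then have functions $f_i$ satisfying (\ref{norm}) with $\|\cD f_i\|\to0$. We will construct infinitely many isometries of $Z$.

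\medskip
\textbf{STEP 1.} (Reduction to real functions.)
The last term of (\ref{bianchi}) is real, so it does not change when $f$ is replaced by $\bar f$. Since $\|\Na\bar f\|=\|\Na f\|$, it follows from (\ref{boch}) and (\ref{bianchi}) that
$$\|\cD\bar f_i\|^2-\|\cD f_i\|^2=\int\Delta h_i\,\big(|\Na f_i|^2-|\Na\bar f_i|^2\big).$$
By (\ref{high}), the right hand side is at most $C|\Na h_i|_{C^0}$ in absolute value. This tends to $0$ by (\ref{sigmaE}) and Lemma \ref{lemh}. Replacing $f_i$ by its real or imaginary part and normalizing, we may assume that $f_i$ is real.

\medskip
\textbf{STEP 2.} (A Killing field on $\cR$.)
Let $\xi_i=J\,{\rm grad}f_i$. The norm of $L_{\xi_i}g_i$ is a constant multiple of $|\cD f_i|$, so it tends to $0$ in $L^2$. By (\ref{high}), the fields $\xi_i$ are bounded in $W^{1,2}$ and in $L^{2q}$. So a subsequence converges in $L^2$ on compact subsets of $\cR$ to a field $\xi\in L^2(\cR)$ with $L_\xi g=0$. By the $L^{2q}$ bound and the convergence of volumes, no $L^2$ mass is lost near $Z\setminus\cR$, and hence $\xi\neq0$. Elliptic regularity for the Killing equation gives $\xi\in C^{1,\alpha}_{loc}$. Its local flow $\Phi_t$ preserves $g$, and hence the volume.

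\medskip
\textbf{STEP 3.} (The flow extends to $Z$.)
Let $\rho=\min\{1,d(\cdot,Z\setminus\cR)\}$. By the second fact above, $\rho^{-1}\in L^2$, so $|\xi|/\rho$ is integrable. Since the flow preserves volume, Fubini's theorem shows that for almost every $x$ the integral of $|\xi|/\rho$ along the maximal trajectory of $x$ is finite on bounded time intervals. Then $\log\rho(\Phi_tx)$ stays bounded on such intervals, and the trajectory exists for all time.

By the third fact and Fubini's theorem, for almost every pair $(x,y)$ the points $\Phi_tx$ and $\Phi_ty$ are joined by a minimizing geodesic in $\cR$ for almost every $t$. Moving this geodesic by the flow shows that the locally Lipschitz function $t\mapsto d(\Phi_tx,\Phi_ty)$ has a local maximum at every such $t$. Its derivative therefore vanishes almost everywhere, and it is constant. By continuity, $\Phi_t$ preserves distances on its domain, which is open and dense. So it extends to an isometry of the compact space $Z$. Since $\xi\neq0$, these isometries are distinct for small $t$. This contradiction proves (\ref{fullgap}), and with it the theorem.
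\end{proof}

\end{document}
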